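\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}^1}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\la}{\lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Jac}{\operatorname{Jac}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Invariant measures for Cherry flows: a short proof]{A short proof of the classification of invariant measures for Cherry flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saghin and Vargas proved that a smooth Cherry flow with one saddle and one source has a non-atomic invariant probability measure exactly when the divergence at the saddle is positive. We give an elementary proof. It consists in averaging the logarithmic expansion of the return map over all arcs of a given invariant measure, and it involves neither close returns nor distortion estimates for iterates. The same computation shows that the non-atomic measure has zero Lyapunov exponent, which shortens, for smooth flows, Yang's proof that this measure is physical.
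\end{abstract}
\maketitle

\section{Introduction and results}

An orbit of a surface flow is delayed each time it passes near a saddle. The delays may be so long that a recurrent orbit is statistically indistinguishable from the saddle itself, or so short that the saddle is not seen at all. The flows on the torus introduced by Cherry \cite{C} are the simplest ones for which both things happen.

Their invariant measures were classified by Saghin and Vargas \cite{SV}. The harder half of the classification concerns a saddle with non-positive divergence. It is deduced in \cite{SV} from a uniform expansion theorem of Mendes \cite{M}, applied along the close returns given by the continued fraction of the rotation number. For positive divergence, Saghin and Vargas identified the physical measure in some cases, using the estimates of \cite{GJSTV}, and conjectured the general answer. Palmisano \cite{P} obtained further cases. Yang \cite{Y} proved the conjecture, even for $C^1$ flows, by means of Liao's shadowing lemma; for non-positive divergence he relies on \cite{SV}. The purpose of this note is to derive the whole picture, for smooth flows, from one elementary inequality.

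For a flow $\phi$ on $\T$ and a point $z$, let $m_t(z)=\frac1t\int_0^t\delta_{\phi_s(z)}\,ds$. The {\it basin} of an invariant probability measure $\nu$ consists of the points $z$ such that $m_t(z)\to\nu$ weakly as $t\to+\infty$, and $\nu$ is {\it physical} if its basin has positive area.

From now on $\phi$ is a {\it Cherry flow} in the sense of \cite{SV}. It is generated by a $C^\infty$ vector field $X$ on $\T$, its only fixed points are a hyperbolic saddle $a$ and a hyperbolic source $b$, and it has no closed or homoclinic orbits. Its {\it quasi-minimal set} is the closure of the set of recurrent points other than $a$ and $b$. We write $\la_s<1<\la_u$ for the eigenvalues of $D\phi_1(a)$, so that $\dv X(a)=\log(\la_s\la_u)$. The first two statements are Theorems 1.1 and 1.2 of \cite{SV}.

\begin{thm}\label{dissipative}
(Non-positive divergence) If $\la_s\la_u\leq1$, then $\phi$ has no ergodic invariant probability measure besides $\delta_a$ and $\delta_b$. The measure $\delta_a$ is physical, and its basin is $\T\setminus\{b\}$.
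\end{thm}

\begin{thm}\label{nondissipative}
(Positive divergence) If $\la_s\la_u>1$, then besides $\delta_a$ and $\delta_b$ the flow has exactly one ergodic invariant probability measure $\nu$. It is supported on the quasi-minimal set.
\end{thm}

The third statement is the conjecture of \cite{SV}, first proved in \cite{Y}. It contains \cite[Theorem 1.3]{SV}, and it shows that the property arranged in the example of \cite[Theorem 1.4]{SV} always holds.

\begin{thm}\label{physical}
(The physical measure for positive divergence) If $\la_s\la_u>1$, then the basin of $\nu$ has full Lebesgue measure.
\end{thm}

All three follow from Proposition \ref{key}: if the return time to a closed transversal is integrable, then the return map has zero Lyapunov exponent and the divergence at the saddle is positive. What is new is the proof of this proposition, in which the return map is applied only once. It replaces both the expansion theorem and the shadowing lemma mentioned above.

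The other ingredients are known. The reduction to the integrability of the return time comes from \cite{SSV,SV}. Exploiting the bounded variation of the logarithm of the derivative is Denjoy's idea \cite{D}. The vanishing of the exponent is proved by other means in \cite{Y}, and for critical circle maps in \cite{FG}. The area argument that concludes the case of positive divergence is due to Yang; see \cite{Y} and \cite[Section 3]{SV}.

Section 2 contains the main inequality and the proof of Theorem \ref{dissipative}. Theorems \ref{nondissipative} and \ref{physical} are proved together in Section 3.

\section{The case of non-positive divergence at the saddle}

Until the last proof of this section the sign of the divergence is arbitrary. We first recall the classical description of the return map, which is also the starting point of \cite{SV} (see \cite{MSMM} and \cite[Section 2.1]{Y}).

There is a smooth closed transversal $\s=\R/\Z$ that meets every recurrent orbit other than $a$ and $b$. One of its points, which we take to be $0$, tends to $a$ without returning. Every other point $x$ returns, after a time $\tau(x)$, to a point $g(x)$. The map $g$ is an orientation preserving diffeomorphism from $\s\setminus\{0\}$ onto the complement of a non-degenerate arc $U=[c,d]$, where $c$ and $d$ are the first intersections of the unstable separatrices with $\s$. Extending $g^{-1}$ by the value $0$ on $U$ gives a continuous monotone map $f$ of degree one. Its rotation number, which we call $-\alpha$, is irrational, so $f$ is semi-conjugate to the rotation by $-\alpha$.

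We lift these objects to $\R$ and keep their names, with $U=f^{-1}(0)$. The semi-conjugacy is then a continuous non-decreasing map $h$ with
$$
h(x+1)=h(x)+1,\qquad h\circ f=h-\alpha,\qquad h(0)=0.
$$
In particular $h(U)=\{\alpha\}$. Put $H(y)=\min h^{-1}(y)$. This function is increasing, commutes with integer translations, and maps $(0,1)$ into itself. Only countably many fibers of $h$ contain more than one point, so
\begin{equation}\label{conj}
g(H(y))=H(y+\alpha)\quad\text{for all but countably many }y.
\end{equation}
For the same reason, the image $\mu$ under $H$ of Lebesgue measure on $(0,1)$ is the only $g$-invariant probability measure on $\s$.

By Poincar\'e recurrence, a finite $\phi$-invariant measure that gives no mass to $\{a,b\}$ is the suspension of a $g$-invariant measure, that is, of a multiple of $\mu$. Hence a probability measure of this kind exists if and only if $\tau\in L^1(\mu)$. In that case it is unique, therefore ergodic, and it is given by
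\begin{equation}\label{susp}
\int\varphi\,d\nu=\frac1{\int\tau\,d\mu}\int\!\!\int_0^{\tau(x)}\varphi(\phi_t(x))\,dt\,d\mu(x).
\end{equation}
It is carried by recurrent points, so it is supported on the quasi-minimal set.

We need one local fact about the saddle. Set
$$
\sigma=\frac{\log(\la_s\la_u)}{\log\la_u},\qquad \omega(x)=-\log x-\log(1-x)\quad(0<x<1).
$$
Thus $\sigma$ has the sign of $\dv X(a)$. The next lemma is immediate from the power-law form of the return map assumed in \cite{SV}, together with the logarithmic behavior of $\tau$ stated there. We include a proof so that no normal form is needed.

\begin{lem}\label{saddle}
On $(0,1)$, the ratio $\tau/\omega$ lies between two positive constants, and the function $\log g'-\sigma\omega$ has bounded variation.
\end{lem}

\begin{proof}
Both claims are clear on compact subintervals. The two ends are treated alike, so we consider small $x>0$. Take smooth coordinates $(u,v)$ near $a$ in which the local unstable and stable manifolds are the axes. After rescaling and reflecting, $X=(k_1u,-k_2v)$ on $[0,1]^2$, with $k_1,k_2$ smooth and positive, and the orbits in question enter this square through its top side. The orbit of $(x,1)$ crosses the square along an arc $\Gamma_x$ that ends at a point $(1,D(x))$, with $D$ increasing. Near $0^+$ we have $g=g_2\circ D\circ g_1$, where $g_1(0)=0$ and $g_1,g_2$ are transitions along regular orbit segments. These take bounded time and are diffeomorphisms up to the endpoint. So it is enough to study the passage through the square.

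Let $k=k_2/k_1$ and $Y=X/k_1=(u,-kv)$. The field $Y$ traverses $\Gamma_x$ in time exactly $-\log x$, which proves the claim about $\tau$. Since $\dv Y(0,0)=1-k(0,0)=\sigma$, we can write $\dv Y=\sigma+uw_1+vw_2$ with $w_1,w_2$ smooth. Along the orbits of $Y$ we have $u\,dt=du$ and $v\,dt=-dv/k$. Liouville's formula therefore gives
$$
\log D'(x)=\log k(x,1)+\int_{\Gamma_x}\dv Y\,dt=\log k(x,1)-\sigma\log x+\int_{\Gamma_x}\beta,
$$
where $\beta=w_1\,du-(w_2/k)\,dv$ is a smooth form on the closed square. For $x<x'$, Green's theorem bounds $|\int_{\Gamma_{x'}}\beta-\int_{\Gamma_x}\beta|$ by a constant times
$$
(x'-x)+(D(x')-D(x))+\text{the area between $\Gamma_x$ and $\Gamma_{x'}$}.
$$
Over any partition these quantities add up to at most $3$. Hence $\log D'(x)+\sigma\log x$ has bounded variation, which proves the second claim.
\end{proof}

\begin{prop}\label{key}
Suppose that $\tau\in L^1(\mu)$. Then $\log g'\in L^1(\mu)$, the exponent $\chi=\int\log g'\,d\mu$ is zero, and $\sigma>0$.
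\end{prop}

The idea is that $g$ permutes the arcs of $\mu$-measure $\theta$, so the mean logarithmic expansion of these arcs is zero. The arcs that avoid $0$ contribute approximately $\chi$. The arcs that contain $0$ are short, while their images contain $U$, so they contribute much more than $\theta$. If $\sigma\le0$, the error in the approximation is too small to cancel this.

\begin{proof}
By Lemma \ref{saddle}, $\omega\in L^1(\mu)$ and $\log g'=\sigma\omega+B_1-B_2$, with $B_1,B_2$ bounded and non-decreasing. Thus $\log g'=P-Q$, where
$$
(P,Q)=\begin{cases}
\big(B_1-\sigma\log x,\ B_2+\sigma\log(1-x)\big)&\text{if }\sigma\le0,\\
\big(B_1-\sigma\log(1-x),\ B_2+\sigma\log x\big)&\text{if }\sigma>0.
\end{cases}
$$
In both cases $P$ and $Q$ are non-decreasing and $\mu$-integrable. So $p=P\circ H$ and $q=Q\circ H$ belong to $L^1(0,1)$, and $\chi=\int_0^1(p-q)$. Note that
\begin{equation}\label{sign}
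\text{if $\sigma\le0$, then $p$ is bounded above and $q$ is bounded below.}
\end{equation}

\smallskip
{\it Step 1: the main inequality.}
Let $W=\bigcup_{n\ge0}f^{-n}(U)+\Z$. Each $f^{-n}(U)$ is a non-degenerate interval on which $h$ equals $(n+1)\alpha$. Let $A$ be either $\R$ or $W$. In both cases $U\subset A$, and for $x\notin\Z$ we have $x\in A$ if and only if $g(x)\in A$. Fix $0<\theta<1$ and define
$$
I_y=[H(y),H(y+\theta)],\qquad \ell(y)=|I_y\cap A|,\qquad E(\theta)=\int_{-\theta}^0\log\ell(y)\,dy,
$$
where $|\cdot|$ is Lebesgue measure.

The function $\ell$ has period $1$ and is at most $1$. It is also bounded away from zero. Indeed, for $N$ large every interval $(y,y+\theta)$ meets $\{\alpha,\dots,N\alpha\}+\Z$, and then $I_y$ contains an integer translate of some $f^{-n}(U)$ with $n<N$. So $\log\ell$ is bounded and periodic, and
\begin{equation}\label{zero}
\int_{-\theta}^{1-\theta}\log\frac{\ell(y+\alpha)}{\ell(y)}\,dy=0.
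\end{equation}

For almost every $y\in(0,1-\theta)$, the interval $I_y$ lies in $(0,1)$ and, by \eqref{conj}, $g$ maps $I_y\cap A$ onto $I_{y+\alpha}\cap A$. Then $\ell(y+\alpha)/\ell(y)$ is the mean value of $g'=e^{P-Q}$ on $I_y\cap A$. As $P$ and $Q$ are monotone,
$$
p(y)-q(y+\theta)\le\log\frac{\ell(y+\alpha)}{\ell(y)}\le p(y+\theta)-q(y).
$$
For $y\in(-\theta,0)$ we have $y+\alpha<\alpha<y+\alpha+\theta$. Hence $I_{y+\alpha}\supset U$ and
$$
\log|U|\le\log\ell(y+\alpha)\le0.
$$
Inserting these two estimates in \eqref{zero}, we obtain
\begin{equation}\label{main}
\theta\log|U|-\int_{1-\theta}^1p+\int_0^\theta q\ \le\ E(\theta)-\chi\ \le\ -\int_0^\theta p+\int_{1-\theta}^1q.
\end{equation}

\smallskip
{\it Step 2: $\chi=0$.}
Take $A=\R$. For $y\in(-\theta,0)$ the interval $I_y$ contains $[H(y),0]$, so $1\ge\ell(y)\ge1-H(y+1)$. Therefore $|E(\theta)|\le\int_{1-\theta}^1\omega\circ H$, which tends to $0$ with $\theta$. The two outer terms of \eqref{main} also tend to $0$. Hence $\chi=0$.

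\smallskip
{\it Step 3: $\sigma>0$.}
Suppose that $\sigma\le0$, and take $A=W$. By \eqref{sign}, \eqref{main} and Step 2, there is a constant $C$ such that $E(\theta)\ge-C\theta$ for all $\theta$. The intervals $I_y$ with $-\theta<y<0$ all lie in $J_\theta=[H(-\theta),H(\theta)]$, so $E(\theta)\le\theta\log|J_\theta\cap W|$. It follows that
$$
|J_\theta\cap W|\ge e^{-C}\quad\text{for all }\theta\in(0,1).
$$
But as $\theta\to0$ the intervals $J_\theta$ decrease to $h^{-1}(0)$, which is disjoint from $W$ because $\alpha$ is irrational. So $|J_\theta\cap W|\to0$, a contradiction.
\end{proof}

The choice $A=W$ in Step 3 spares us from proving that $h^{-1}(0)$ is a single point. This is why no theorem on wandering intervals is needed.

\begin{proof}[Proof of Theorem \ref{dissipative}]
Here $\sigma\le0$, so $\tau\notin L^1(\mu)$ by Proposition \ref{key}. Every invariant probability measure is therefore a convex combination of $\delta_a$ and $\delta_b$. If $z\ne b$, the forward orbit of $z$ avoids a neighborhood of the source. The weak limits of $m_t(z)$ are then invariant and give no mass to $b$, so they all equal $\delta_a$.
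\end{proof}

\section{The non-dissipative case}

It remains to combine Proposition \ref{key} with Yang's observation that a flow on a compact surface cannot expand area exponentially on a set of positive measure. We normalize the area of $\T$ to be $1$.

\begin{proof}[Proof of Theorems \ref{nondissipative} and \ref{physical}]
Since $\int_{\T}\Jac\phi_n=1$ for every $n$, the series $\sum_n n^{-2}\Jac\phi_n(z)$ converges for Lebesgue almost every $z$. Fix such a point $z\ne b$, and let $\eta$ be any weak limit of $m_t(z)$ as $t\to\infty$. Then $\eta$ is invariant and gives no mass to $b$. By Liouville's formula, $\log\Jac\phi_t(z)=t\int\dv X\,dm_t(z)$. The left side is at most $2\log t+O(1)$, first for integer $t$ and then for all $t\geq1$, because $\dv X$ is bounded. Hence
\begin{equation}\label{area}
\int\dv X\,d\eta\le0.
\end{equation}
As $\dv X(a)>0$, we have $\eta\ne\delta_a$. So there is an invariant probability measure that gives no mass to $\{a,b\}$. As explained in Section 2, this means that $\tau\in L^1(\mu)$, and that the measure $\nu$ in \eqref{susp} is the only ergodic one besides $\delta_a$ and $\delta_b$. Theorem \ref{nondissipative} is proved.

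Let $j(x)=|\det(X(x),\partial_x)|$ be the density of the flux through $\s$; it is continuous and positive. Liouville's formula for the return map reads
$$
\int_0^{\tau(x)}\dv X(\phi_t(x))\,dt=\log g'(x)+\log j(g(x))-\log j(x).
$$
Integrating against $\mu$, and using \eqref{susp} and Proposition \ref{key}, we get $\int\dv X\,d\nu=0$. Now $\eta=s\delta_a+(1-s)\nu$ for some $s\in[0,1]$, and \eqref{area} becomes $s\,\dv X(a)\le0$. Thus $s=0$ and $\eta=\nu$. Since $\eta$ was an arbitrary limit, $z$ lies in the basin of $\nu$.
\end{proof}

Cherry flows on surfaces of higher genus, whose return maps are semi-conjugate to interval exchanges, have recently been constructed in \cite{MP}. An interval exchange also permutes the arcs of length $\theta$, apart from those that contain a discontinuity. Can an analogue of \eqref{main} decide which of the transverse invariant measures of such a flow have finite suspensions?

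\end{document}
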